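# Three Nonzeros per Column Suffice: Sparse Oblique Projections for Sketched OLS and Fast CUR in High Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

Sparse sign sketches with a few nonzeros per column are a standard tool for least squares and low-rank approximation, and in experiments they are as accurate as Gaussian sketches. Subspace embedding arguments cannot explain this. When the sparsity is constant and the sketch size $m$ is proportional to the dimension $p$, the smallest singular value of the sketch tends to zero on some subspaces.

We analyze the random oblique projection induced by the sketch directly. For every design matrix, we prove that the SparseStack sketch with **three** nonzeros per column has relative excess loss $O(p/m)$, conditioned on an event of probability $1-o(1)$. The rate is optimal, and the statement is false with two nonzeros. With any fixed number $k$ of nonzeros and $p/m\le1-\sqrt{2/k}$, the excess loss is at most $1+O(k^{-1}(1-p/m)^{-2})$ times the Gaussian value $p/(m-p)$. The bias is small without any correction. The guarantees extend to the randomized SVD and to fast CUR decomposition.

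## 1 Introduction

Randomized numerical linear algebra replaces a tall matrix $X\in\mathbb R^{n\times p}$ by a sketch $SX$, where $S\in\mathbb R^{m\times n}$ is random. If $S$ has $k$ nonzeros per column, forming the sketch costs $O(k\cdot\mathrm{nnz}(X))$, and the remaining work is governed by $m$. The best one can hope for is $k=O(1)$ and $m=O(p)$, with no prior knowledge of $X$.

The accuracy of sketched least squares, the randomized SVD and fast CUR depends on how well the *oblique projection*
$$\tilde P=X(SX)^\dagger S$$
approximates the orthogonal projection $P=XX^\dagger$. Niu, Garg, Dereziński and Liao [19] observed that subspace embedding guarantees are too coarse to determine the bias and variance of $\tilde P$. They obtained precise formulas for row sampling. Their analysis still conditions on an embedding event and needs $m\gtrsim p\log p$, and their debiasing uses the leverage scores of $X$.

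Practice uses sparse oblivious sketches with $k=4$ or $k=8$ and observes Gaussian accuracy [5, 12]. To explain this, Camaño, Epperly, Meyer and Tropp [5] conjectured that such sketches satisfy the lower half of the embedding property; see also [1, Section 5.2]. Huang, Rudelson and Tikhomirov [15] disproved the conjecture. Thus the event on which the usual analyses rest does not occur in this regime.

We show that the algorithms succeed nonetheless. Small singular values do occur, but they are too rare to affect $\tilde P$.

### 1.1 Our contributions

1. Theorem 3.1 bounds the bias and variance of $\tilde P$ for every fixed sparsity $k\ge3$ and every $X$, with no incoherence assumption and no restriction on $n$. The variance has the optimal order $p/m$, and its constant tends to the Gaussian one as $k$ grows.
2. Proposition 3.3 shows that three is the least sparsity for which the theorem holds, and that the Gaussian constant cannot be improved.
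3. Section 4 derives $(1+\epsilon)$ guarantees for sketched ordinary least squares (OLS), the randomized SVD and fast CUR. Each uses three nonzeros per column and a sketch size linear in the rank and in $1/\epsilon$.

### 1.2 Related work

**Sparse embeddings.** One nonzero per column gives a subspace embedding with $m=O(p^2)$ [8, 18]. A large constant $k$ gives $m=\tilde O(p^{1+O(1/k)})$ [9, 18]. The size $m=O(p)$ was reached with polylogarithmic sparsity in [6]. Logarithmic sparsity suffices for the lower bound on the singular values [23], and Heidary [14] proves the two-sided Nelson–Nguyen conjecture.

The injection framework of [5] bounds the loss by $O(1/\alpha)$ times the optimum, where $\alpha$ is the injectivity (Definition 2.2). By [15], this factor is unbounded when $k$ is constant and $m=O(p)$. The optimal injectivity of SparseStack is studied by Beretta et al. [3]. We need a weak injectivity estimate at $k=3$ as a tool (Theorem 3.2). We do not optimize it and claim no improvement on [3] for that quantity. To our knowledge, no bounded loss ratio was known for constant $k$ and $m=O(p)$.

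**Precise analyses of sketched OLS.** Epperly and Webber [12] give exact errors for Gaussian and random orthonormal sketches, together with minimax lower bounds. They report that SparseStack follows the Gaussian formula in experiments, and ask for a theory of this universality. Dereziński [10] obtains the Gaussian formula for LESS embeddings, which are denser and use leverage scores.

**Random matrix theory and hashing.** Our proof uses leave-one-out expansions, as in [11, 19]. The recursion in Appendix B resembles the resolvent recursions for sparse random graphs [4], and we express it through a Stein identity of compound Poisson type [2]. Here the graph is multiplied by an arbitrary deterministic matrix, so there is no local tree limit to appeal to. The separation of heavy and light coordinates in Appendix C comes from [8]. The gain from a second nonzero is familiar from cuckoo hashing [20] and from rank-preserving sparse maps [7], neither of which concerns Euclidean error.

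**Notation.** We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral (or Euclidean), Frobenius and nuclear norms, and $\preceq$ for the semidefinite order. We set $P_\perp=I-P$. The symbol $\mathbb E_\zeta$ denotes expectation conditioned on an event $\zeta$. The notation $\tilde O(\cdot)$ hides powers of $\log m$, and never any dependence on $n$.

## 2 Preliminaries

**Definition 2.1 (SparseStack, [16, 5]).** Let $m=kb$, and split $\{1,\dots,m\}$ into blocks $B_1,\dots,B_k$ of size $b$. A *SparseStack* $S\in\mathbb R^{m\times n}$ with sparsity $k$ has independent columns $s_1,\dots,s_n$, each distributed as
$$s=\frac1{\sqrt k}\sum_{j=1}^k\omega_je_{a_j}.$$
Here $a_j$ is uniform on $B_j$, $\omega_j$ is a uniform sign, and all these variables are independent.

Thus $\|s\|=1$, $\mathbb E[ss^\top]=I/m$, and $s$ has the same law as $-s$. The case $k=1$ is CountSketch.

**Definition 2.2 (Injectivity, [5]).** Let the columns of $U$ be an orthonormal basis for the column space of $X$. The *injectivity* of $S$ on that space is $\sigma_{\min}^2(SU)$.

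When the injectivity is positive, $\tilde P=U(SU)^\dagger S$ and $\tilde PP=P$. So there is no loss in assuming that $X$ has full column rank.

**Remark 2.3 (The Gaussian benchmark).** For a Gaussian sketch with $m>p+1$, one has $\mathbb E\tilde P=P$ and
$$\mathbb E[(\tilde P-P)^\top(\tilde P-P)]=\frac p{m-p-1}P_\perp.$$
As $n\to\infty$, no full-rank oblivious sketch has a smaller worst-case constant [12, Theorems 2.1 and 2.2].

## 3 Oblique projection for constant-sparsity sketches

**Theorem 3.1 (Bias and variance of the sparse oblique projection).** *Fix an integer $k\ge3$ and $0<\rho_0<1-2/k$. There are constants $C$ and $m_0$, depending only on $k$ and $\rho_0$, with the following property. Let $X\in\mathbb R^{n\times p}$ have rank $p$. Let $S$ be a SparseStack with sparsity $k$ and $m\ge m_0$ rows, where $\rho=p/m\le\rho_0$. Then there is an event $\zeta$, determined by $SX$ and of probability at least $1-m^{-1/3}$, on which $SX$ has rank $p$ and for which*
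$$\mathbb E_\zeta\big[(\tilde P-P)^\top(\tilde P-P)\big]\preceq C\,\frac pm\,P_\perp.\tag{3.1}$$
*If in addition $k(1-\rho)^2\ge2$, then with $\epsilon_k=\dfrac{15}{k(1-\rho)^2}$,*
$$\mathbb E_\zeta\big[(\tilde P-P)^\top(\tilde P-P)\big]\preceq(1+\epsilon_k)\,\frac p{m-p}\,P_\perp,\tag{3.2}$$
$$(\mathbb E_\zeta\tilde P-P)^\top(\mathbb E_\zeta\tilde P-P)\preceq\Big(\epsilon_k^2\rho^2+\frac\rho{\log m}\Big)P_\perp.\tag{3.3}$$

The condition $k(1-\rho)^2\ge2$ holds for $k=3$ and $m\ge6p$, and for $k=8$ and $m\ge2p$. Under this condition we may take $\rho_0=1-\sqrt{2/k}$, so $m_0$ depends only on $k$. The proof is in Appendix D.

The main step (Appendix B) concerns the leverage scores $\ell$ of the rows of the *sketched* matrix. After a small ridge regularization, the quantity $1/(1-\ell)$ behaves like the size of a subcritical branching process, whatever $X$ is. We bound its mean and show that it has an exponential tail. The mean controls the bias and variance. The tail yields the next result, which allows the regularization to be removed.

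**Theorem 3.2 (Polylogarithmic injectivity).** *Under the assumptions of Theorem 3.1, $\sigma_{\min}^2(SU)\ge\log^{-7}m$ with probability at least $1-m^{-1/3}$.*

The proof is in Appendix C. By [15], the lower bound cannot be replaced by a constant. The point of Theorem 3.1 is that no logarithm survives in the error.

**Proposition 3.3 (Lower bounds).** *Let $X$ consist of the first $p$ columns of $I_n$, where $p<n$ and $p\le m$. Let $S$ be a SparseStack with any sparsity $k\ge1$.*

1. *There is a vector $y$ with $P_\perp y=0$ such that*
$$\Pr(\tilde Py\ne Py)\ge1-\exp\big(-p(p-1)(k/2m)^k\big).$$
2. *Let $\zeta$ be any event of positive probability, determined by $SX$, on which $SX$ has rank $p$. Then for $y=e_{p+1}$,*
$$\mathbb E_\zeta\|(\tilde P-P)y\|^2\ge\Pr(\zeta)\,\frac p{m-p+1}\,\|P_\perp y\|^2.$$

For $k\le2$ and $p$ proportional to $m$, the probability in part 1 stays bounded away from zero. Hence no relative error bound can hold with probability $1-o(1)$. For $p\ge2$ the probability is positive for every $k$, so some conditioning is necessary. Part 2 shows that (3.2) is asymptotically sharp up to the factor $1+\epsilon_k$.

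## 4 Application to sketched OLS and fast CUR

Let $L(\beta)=\|y-X\beta\|^2$, $\beta_{\rm OLS}=X^\dagger y$ and $r=P_\perp y$. The sketched solution is $\tilde\beta=(SX)^\dagger Sy$.

**Definition 4.1 (Bias and variance, [19]).** Set
$$\mathrm{Bias}_\zeta(\tilde\beta)=L(\mathbb E_\zeta\tilde\beta)-L(\beta_{\rm OLS}),\qquad\mathrm{Var}_\zeta(\tilde\beta)=\mathbb E_\zeta L(\tilde\beta)-L(\beta_{\rm OLS}).$$

### 4.1 Bias and variance of sketched OLS

By the Pythagorean theorem, these quantities equal $\|(\mathbb E_\zeta\tilde P-P)y\|^2$ and $\mathbb E_\zeta\|(\tilde P-P)y\|^2$. Theorem 3.1 therefore gives the following.

**Corollary 4.2 (Sketched OLS).** *Suppose $k\ge3$, $k(1-\rho)^2\ge2$ and $m\ge m_0$. Then for every $y$,*
$$\mathrm{Var}_\zeta(\tilde\beta)\le(1+\epsilon_k)\frac p{m-p}\|r\|^2,\qquad\mathrm{Bias}_\zeta(\tilde\beta)\le\Big(\epsilon_k^2\rho^2+\frac\rho{\log m}\Big)\|r\|^2.$$
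*In particular, $k=3$ and $m\ge6p$ give $\mathrm{Var}_\zeta(\tilde\beta)\le10(p/m)\|r\|^2$.*

By Markov's inequality, $k=3$ and $m=O(p/\epsilon)$ give $L(\tilde\beta)\le(1+\epsilon)L(\beta_{\rm OLS})$ with probability at least $0.9$. Table 1 compares this with earlier guarantees.

| Reference | Nonzeros per column | Rows $m$ | Loss ratio |
|---|---|---|---|
| [8, 18] | $1$ | $O(p^2+p/\epsilon)$ | $1+\epsilon$ |
| [9, 18] | large constant $k$ | $\tilde O(p^{1+O(1/k)})+O(p/\epsilon)$ | $1+\epsilon$ |
| [14] | $O(\log p)$ | $O(p/\epsilon)$ | $1+\epsilon$ |
| [5] | constant | $O(p)$ | $O(1/\alpha)$, unbounded by [15] |
| **This work** | $3$ | $O(p/\epsilon)$ | $1+\epsilon$ |

*Table 1. Constant-probability guarantees for sketched OLS with a single sparse oblivious sketch.*

### 4.2 Extension to the randomized SVD and fast CUR decomposition

Write $\epsilon(p,m)=(1+\epsilon_k)p/(m-p)$ for the constant in (3.2). Each sketch below is assumed to satisfy the hypotheses of (3.2) for the rank indicated.

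**Corollary 4.3 (Randomized SVD).** *Let $X\in\mathbb R^{n\times d}$ have best rank-$p$ approximation $X_p$. Let $Y=XS^\top$ for a SparseStack $S\in\mathbb R^{m\times d}$. Then, for an event $\zeta$ of probability at least $1-m^{-1/3}$,*
$$\mathbb E_\zeta\|X-YY^\dagger X\|_F^2\le\big(1+\epsilon(p,m)\big)\|X-X_p\|_F^2.$$

Up to the factor $1+\epsilon_k$, this is the Gaussian bound of [13, Theorem 10.5].

For CUR, let $C$ and $R$ be column and row submatrices of $X$, of ranks $p_C$ and $p_R$. The best core matrix is $M_{\rm CUR}=C^\dagger XR^\dagger$. Fast CUR [24, 19] computes instead
$$\tilde M=(S_CC)^\dagger(S_CXS_R^\top)(RS_R^\top)^\dagger.$$

**Corollary 4.4 (Fast CUR).** *Let $S_C$ and $S_R$ be independent SparseStacks with $m_C$ and $m_R$ rows. Then, for an event $\zeta$ of probability at least $1-m_C^{-1/3}-m_R^{-1/3}$,*
$$\mathbb E_\zeta\|X-C\tilde MR\|_F^2\le\big(1+\epsilon(p_C,m_C)\big)\big(1+\epsilon(p_R,m_R)\big)\|X-CM_{\rm CUR}R\|_F^2.$$

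Proposition 3.3 and these two corollaries are proved in Appendix E.

## 5 Conclusion and perspectives

Constant-sparsity sketches of linear size are not subspace injections, yet their oblique projections have optimal variance. Three nonzeros per column are necessary and sufficient for SparseStack to achieve this with high probability. A larger constant brings the variance arbitrarily close to the Gaussian value.

The threshold $m_0$ produced by our proof is far above practical sizes, and explicit bounds for moderate $m$ would be useful. We also leave open whether $k=2$ succeeds with constant probability, and whether analogous bounds hold for the spectral-norm error of low-rank approximation.

---

# Supplementary Material

Appendix A collects the tools. Appendix B controls the leverage scores of the sketch. Appendices C and D prove Theorems 3.2 and 3.1, and Appendix E contains the remaining proofs.

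## A Useful lemmas

Let $U\in\mathbb R^{n\times p}$ have orthonormal columns and rows $u_i^\top$. Put $\ell_i=\|u_i\|^2$, so that $\ell_i\le1$ and $\sum_i\ell_i=p$. Write
$$A=SU=\sum_is_iu_i^\top,\qquad\kappa=\frac k{k-1}.$$

**Lemma A.1 (Concentration inequalities).**

1. *([17].) Suppose a function $F$ of independent variables changes by at most $c_i$ when the $i$th variable changes. Then $\Pr(|F-\mathbb EF|\ge t)\le2\exp(-2t^2/\sum_ic_i^2)$.*
2. *([22, Theorem 1.6].) Let $Z_i$ be independent centered $d_1\times d_2$ matrices with $\|Z_i\|\le R$. Suppose $\sum\mathbb EZ_iZ_i^\top$ and $\sum\mathbb EZ_i^\top Z_i$ have norm at most $v$. Then*
$$\Pr\Big(\Big\|\sum Z_i\Big\|\ge t\Big)\le(d_1+d_2)\exp\Big(-\frac{t^2/2}{v+Rt/3}\Big).$$
3. *([21, Theorem 1.2].) The same bound holds, with prefactor $2d$, for symmetric $d\times d$ martingale differences satisfying $\|Z_i\|\le R$ and $\|\sum\mathbb E[Z_i^2\mid\text{past}]\|\le v$ almost surely.*

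For $p\le m$, part 2 applies to $A$ with $R=v=1$ and gives
$$\Pr(\|A\|>10\log m)\le2m^{-9}.\tag{A.1}$$

**Lemma A.2 (Second moments).** *For fixed $x,y\in\mathbb R^n$, we have $\mathbb E[x^\top S^\top Sy]=x^\top y$ and*
$$\mathbb E(x^\top S^\top Sy-x^\top y)^2\le\frac{\|x\|^2\|y\|^2+(x^\top y)^2}m.$$

*Proof.* The difference equals $\sum_{i<l}(x_iy_l+x_ly_i)s_i^\top s_l$. The variables $s_i^\top s_l$ are centered and uncorrelated, with variance $1/m$. ∎

**Lemma A.3 (Negative moments).** *Let $Y_1,\dots,Y_l$ be independent and positive, with $\mathbb E[1/Y_j]\le1/\theta$, and let $\bar Y$ be their average. For $\sigma\ge0$ and $1\le d\le l$,*
$$\mathbb E(1+\sigma\bar Y)^{-d}\le(1+\sigma\theta)^{-d}.$$

*Proof.* The function $x\mapsto x/(x+\sigma)$ is concave and nondecreasing, so $\mathbb E(1+\sigma Y_j)^{-1}\le(1+\sigma\theta)^{-1}$. By the AM–GM inequality, $(1+\sigma\bar Y)^{-d}\le\prod_j(1+\sigma Y_j)^{-d/l}$. Now use independence, and Jensen's inequality with the exponent $d/l\le1$. ∎

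**Standing assumptions (H).** We fix $k\ge2$ and $\rho_0<1/\kappa$. We assume that $m$ is sufficiently large and that
$$m^{1/4}\le p\le\rho_0m,\qquad\log^{-8}m\le\lambda\le\log^{-1}m.$$
Implicit constants depend only on $k$ and $\rho_0$. Our basic error scale is $\delta=\sqrt p/m$. It satisfies $\delta\le m^{-1/2}$ and $\tilde O(\delta)=o(\lambda\rho)$.

Define
$$G=(A^\top A+\lambda I)^{-1},\qquad Q=I-AGA^\top=\lambda(AA^\top+\lambda I)^{-1}.$$
Thus $0\prec Q\preceq I$, and $1-Q_{aa}$ is the ridge leverage score of row $a$ of $A$.

Fix an index $i$ and write $s,u,\ell$ for $s_i,u_i,\ell_i$. A subscript $0$ marks a quantity computed after replacing $s_i$ by zero. The symbols $\mathbb E_i$ and $\Pr_i$ refer to $s_i$ alone. Set
$$\sigma=u^\top G_0u,\quad h=A_0G_0u,\quad g=Q_0s,\quad\alpha=s^\top h,\quad q=s^\top Q_0s,$$
$$D=(1+\alpha)^2+\sigma q,\qquad(\mu_1,\mu_2,\mu_3)=\frac{(1+\alpha,\ \sigma,\ q)}D.$$
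Here $D>0$, because $q>0$ and because $\sigma=0$ forces $\alpha=0$. In sums over $i$, all these symbols refer to the current index.

**Lemma A.4 (Leaving out one column).** *Let $y_0\in\mathbb R^m$, $r_i\in\mathbb R$, $v\in\mathbb R^p$ and $y=y_0+r_is$. Define*
$$x=G(A^\top y+v),\quad z=y-Ax,\quad\xi=r_i-u^\top x,\quad\phi=s^\top z,$$
$$x_0=G_0(A_0^\top y_0+v),\quad z_0=y_0-A_0x_0,\quad\xi_0=r_i-u^\top x_0,\quad\eta=s^\top z_0.$$
*Then*
$$z=z_0+\xi g-\phi h,\qquad\xi=\mu_1\xi_0-\mu_2\eta,\qquad\phi=\mu_3\xi_0+\mu_1\eta.\tag{A.2}$$
*Moreover,*
$$u^\top Gu=\mu_2,\quad s^\top AGu=1-\mu_1,\quad s^\top Qs=\mu_3,\quad AGu=\mu_1h+\mu_2g,\tag{A.3}$$
$$Q=Q_0-\mu_2gg^\top-\mu_1(gh^\top+hg^\top)+\mu_3hh^\top.\tag{A.4}$$

*Proof.* We have $z=z_0+\xi s-A_0(x-x_0)$. Subtracting the normal equations $A_0^\top z+\phi u+v=\lambda x$ and $A_0^\top z_0+v=\lambda x_0$ gives
$$x-x_0=G_0(\xi A_0^\top s+\phi u).$$
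This yields the formula for $z$. Taking inner products with $u$ and $s$, we obtain
$$\xi_0=(1+\alpha)\xi+\sigma\phi,\qquad\eta=(1+\alpha)\phi-q\xi.$$
Solving this system proves (A.2). The choices $(y_0,r_i,v)=(0,0,u)$ and $(0,1,0)$ give (A.3). The choice $(y_0,0,0)$, with $y_0$ arbitrary, gives (A.4). ∎

Since $\|AGu\|^2\le u^\top Gu\le\ell/\lambda$, and likewise for $A_0$, we have the deterministic bounds
$$\sigma,\ \mu_2,\ \|h\|^2,\ (1-\mu_1)^2\le\ell/\lambda,\qquad q,\ \mu_3,\ \|g\|\le1,\qquad D=\tilde O(1).\tag{A.5}$$
With (A.4), these imply
$$\|Q-Q_0\|_*=\tilde O(\sqrt\ell).\tag{A.6}$$

Let $a_j$ and $\omega_j$ be the positions and signs of $s$, and put
$$Y_j=(Q_0)_{a_ja_j},\qquad\tilde q=\frac1k\sum_jY_j,\qquad\nu=q-\tilde q,\qquad w=\frac1{1+\sigma\tilde q}.$$
Given the other columns, $Y_1,\dots,Y_k$ are independent. Averaging over the signs and positions gives
$$\mathbb E_i\alpha^2=\frac{\|h\|^2}m=\tilde O(\ell/m),\qquad\mathbb E_i\nu^2\le\frac{2\|I-Q_0\|_F^2}{m^2}\le2\delta^2.\tag{A.7}$$
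The next lemma lets us replace $(\mu_1,\mu_2,\mu_3)$ by $(w,\sigma w,\tilde qw)$.

**Lemma A.5 (Replacement).** *Let $F$ be one of $\mu_1,\mu_2,\mu_3$, or a product of two of them. Let $\tilde F$ be the same expression in $w,\sigma w,\tilde qw$. Put $\chi=\ell$ if $F$ contains $\mu_2$, and $\chi=1$ otherwise. Then:*

1. *$|F-\tilde F|=\tilde O\big(\chi(|\alpha|+|\nu|)\big)$.*
2. *$\mathbb E_i[F-\tilde F]=\tilde O(\chi\delta)$, and $\mathbb E_i[\mu_1-w]=\tilde O(\ell\delta)$.*
3. *$\mathbb E_i[F\,s^\top z_0]=\tilde O(\sqrt\ell\,\|z_0\|/m)$ for every $z_0$ determined by the other columns.*

*Proof.* Regard $F$ as a function of $(\alpha,q)$, so that $\tilde F=F(0,\tilde q)$. On $[-\frac12,\frac12]\times[0,1]$ we have $D\ge\frac14$, so $F$ and its derivatives of order at most two are $\tilde O(\chi)$. When $|\alpha|>\frac12$, the actual value of $F$ is still $\tilde O(\chi)$ by (A.5). In all cases, therefore,
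$$F-F(0,q)=\tilde O(\chi|\alpha|),\qquad F-F(0,q)-\alpha\,\partial_\alpha F(0,q)=\tilde O(\chi\alpha^2),$$
and $F(0,q)-\tilde F=\tilde O(\chi|\nu|)$. This proves part 1.

Under $s\mapsto-s$, the variable $q$ is even, while $\alpha$ and $s^\top z_0$ are odd. So $\alpha\,\partial_\alpha F(0,q)$ and $F(0,q)s^\top z_0$ have mean zero. Parts 2 and 3 now follow from (A.7) and the Cauchy–Schwarz inequality. For the second claim in part 2, use also $|\mu_1(0,q)-w|\le\sigma|\nu|$. ∎

By (A.3), $\sum_i(1-\mu_1)=\operatorname{tr}(A^\top AG)\le p$. Lemma A.5(2) then gives
$$\sum_i\mathbb E[1-w]\le p\,\big(1+\tilde O(\delta)\big).\tag{A.8}$$

## B Leverage scores of the sketch

### B.1 RMT intuition

This subsection is motivation only. Adding column $i$ of $S$ increases $1/Q_{a_ja_j}$ by approximately
$$\gamma_j=\frac{\sigma}{k+\sigma\sum_{l\ne j}Y_l}.$$
So $1/Q_{aa}$ is roughly $1$ plus a sum of such increments, each controlled by other entries of the diagonal of $Q$. By (A.8), the mean $J$ of $1/Q_{aa}$ should satisfy $J\le1+\kappa\rho J$. This is the inequality for the total size of a branching process with mean offspring $\kappa\rho$. For $k=2$, a coordinate subspace and $\lambda\to0$, the picture is exact on the tree components of the random graph defined by $S$: there $1/Q_{aa}$ is the size of the component containing $a$.

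### B.2 Statement and detailed proof

Set
$$\theta=1-\kappa\rho-\lambda\rho,\qquad\bar\theta=1-\rho+2\lambda\rho/\theta.$$

**Proposition B.1.** *Assume (H). There is a number $1\le R_*=O(\log m)$ such that the following holds with probability $1-O(m^{-8})$. We have $\operatorname{tr}G\le(1+\lambda)p/\theta$, and every index $i$ satisfies*
$$\max_j\mathbb E_i[1/Y_j]\le\frac1\theta,\qquad\max_j{\Pr}_i(Y_j\le1/R_*)\le3m^{-3/7},\qquad\mathbb E_i\tilde q\le\bar\theta.\tag{B.1}$$

Call $i$ *regular* if (B.1) holds. This property does not depend on $s_i$.

*Proof.* **Step 1: concentration.** Let $\Psi$ be $K$-Lipschitz on $[0,1]$. By (A.6), changing $s_i$ changes $b^{-1}\sum_{a\in B_j}\Psi(Q_{aa})$ by $\tilde O(K\sqrt{\ell_i}/m)$. All the $Q_{aa}$ have the same law, by symmetry. So Lemma A.1(1) shows that, with probability $1-O(m^{-8})$,
$$\frac1b\sum_{a\in B_j}\Psi(Q_{aa})=\mathbb E\Psi(Q_{11})+\tilde O(K\delta)\quad\text{for all }j.\tag{B.2}$$
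By (A.6), on the same event (B.2) holds with $Q_0$ in place of $Q$, for all $i$ simultaneously. Likewise, on the event $\|A\|\le10\log m$ of (A.1), every $A_0$ has norm at most $11\log m$. In that case
$$1/(Q_0)_{aa}\le\bar R:=1+121\lambda^{-1}\log^2m\quad\text{for all }a.\tag{B.3}$$

**Step 2: a Stein identity.** Put
$$\theta_0=1-\kappa\rho_0,\qquad t_0=\frac{\theta_0^2}{16},\qquad R_*=\frac{3\log m}{7t_0}\le\bar R.$$
For $0\le t\le t_0$, define
$$f(x)=e^{t\min(x,R_*)},\qquad\Lambda=e^{tR_*}\le m^{3/7},\qquad\Phi(y)=\min(1/y,\bar R)\,f(1/y).$$
The function $f$ is nondecreasing on $[0,\infty)$ and satisfies $f(x+x')\le f(x)f(x')$. Both $\Phi(y)$ and $f(1/y)$ are bounded and Lipschitz on $[0,1]$, with constants $\tilde O(\Lambda)$. Let
$$M(t)=\mathbb Ef(1/Q_{11}),\qquad J(t)=\mathbb E\Phi(Q_{11}).$$
Then $1\le M\le\min(J,\Lambda)$.

We have $y\Phi(y)\le f(1/y)$ and $1-Q_{aa}=\sum_iS_{ai}(AGu_i)_a$. Hence, by (A.3),
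$$m(J-M)\le\mathbb E\sum_a(1-Q_{aa})\Phi(Q_{aa})=\sum_{i,j}\mathbb E\Big[\frac{\omega_j}{\sqrt k}\big(\mu_1h_{a_j}+\mu_2g_{a_j}\big)\Phi(Q_{a_ja_j})\Big].\tag{B.4}$$

Consider first the term containing $h$. The variable $\omega_jh_{a_j}\Phi(Y_j)$ has mean zero. By (A.5) and (A.6),
$$\mu_1\Phi(Q_{a_ja_j})-\Phi(Y_j)=\tilde O(\Lambda\sqrt\ell).$$
Also $\mathbb E_i|h_{a_j}|\le\|h\|/\sqrt b$. So this term has expectation $\tilde O(\Lambda\ell m^{-1/2})$.

Now consider the term containing $g$. We have
$$\sqrt k\,\omega_jg_{a_j}-Y_j=\sum_{l\ne j}\omega_j\omega_l(Q_0)_{a_ja_l}.$$
The rows of $Q_0$ have norm at most one, so this has $\mathbb E_i$-absolute mean $O(m^{-1/2})$. By Lemma A.5(1), $\mathbb E_i|\mu_2-\sigma w|=\tilde O(\ell m^{-1/2})$. It follows from (A.4) that
$$\mathbb E_i|Q_{a_ja_j}-Y_j'|=\tilde O(m^{-1/2}),\qquad\text{where }Y_j'=Y_j-\sigma wY_j^2/k.$$
So, up to an error $\tilde O(\Lambda\ell m^{-1/2})$ in expectation, this term equals $(\sigma wY_j/k)\,\Phi(Y_j')$.

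Put $T_j=\sum_{l\ne j}Y_l$ and $\gamma_j=\sigma/(k+\sigma T_j)$. Direct computation gives
$$\frac1{Y_j'}=\frac1{Y_j}+\gamma_j,\qquad\frac{\sigma wY_j}{kY_j'}=\gamma_j.$$
Using $\Phi(y)\le f(1/y)/y$ and summing the errors in (B.4), we obtain
$$J-M\le\frac1m\sum_{i,j}\mathbb E\big[\gamma_jf(\gamma_j)\,f(1/Y_j)\big]+\tilde O(\Lambda\delta).\tag{B.5}$$

**Step 3: closing the recursion.** Given the other columns, $Y_j$ and $\gamma_j$ are independent. Also
$$\gamma_jf(\gamma_j)\le\frac{f(1/T_j)}{T_j}\cdot\frac{\sigma T_j}{k+\sigma T_j}.$$
The first factor decreases in $T_j$ and the second increases, so they are negatively correlated. The second factor is at most $1-w$. By the inequality between the arithmetic and harmonic means, and since $T_j\ge Y_l$ for $l\neq j$,
$$\frac{f(1/T_j)}{T_j}\le\frac1{(k-1)^2}\sum_{l\ne j}\frac{f(1/Y_l)}{Y_l}.$$

Suppose that $Q_0$ satisfies (B.3), and satisfies (B.2) for the functions $\Phi(y)$ and $f(1/y)$. Then
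$$\mathbb E_i\big[\gamma_jf(\gamma_j)f(1/Y_j)\big]\le\frac{(M+\tilde O(\Lambda\delta))(J+\tilde O(\Lambda\delta))}{k-1}\,\mathbb E_i[1-w].$$
The exceptional event contributes $\tilde O(\Lambda^2\ell m^{-8})$, because $\gamma_j\le\sigma$. We insert these bounds and (A.8) into (B.5). Since $\Lambda\delta\le m^{-1/14}$ and $1\le M\le\min(J,\Lambda)$, we get
$$\big(1-\kappa\rho M(t)-\tilde O(\Lambda\delta)\big)J(t)\le M(t),\tag{B.6}$$
uniformly in $t\in[0,t_0]$.

At $t=0$ we have $M=\Lambda=1$, so $J(0)\le(1-\kappa\rho)^{-1}+\tilde O(\delta)$. Together with (B.2) and (B.3), this proves the first inequality in (B.1).

Next, suppose $M(t)\le1+\theta_0/2$. Then $\kappa\rho M(t)\le1-\theta_0/2$, and (B.6) gives $J(t)\le4/\theta_0$. The inequality $e^x\le1+xe^x$ then yields
$$M(t)\le1+tJ(t)\le1+\theta_0/4.$$
Since $M$ is continuous and $M(0)=1$, we conclude that $M(t_0)\le2$. At $t=t_0$ we have $f(R_*)=m^{3/7}$. So (B.2) and Markov's inequality prove the second inequality in (B.1).

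**Step 4: the trace.** When the first inequality in (B.1) holds, Lemma A.3 gives $\mathbb E_iw\le(1+\sigma\theta)^{-1}$. This is equivalent to $\sigma\,\mathbb E_iw\le\theta^{-1}\mathbb E_i[1-w]$. Since $\operatorname{tr}G=\sum_i\mu_2$, Lemma A.5(2) and (A.8) imply
$$\mathbb E\operatorname{tr}G\le p/\theta+\tilde O(p\delta).$$
Now $\operatorname{tr}Q=m-p+\lambda\operatorname{tr}G$. So (B.2) with $\Psi(y)=y$ shows that $\operatorname{tr}G$ and every $\operatorname{tr}G_0$ are at most
$$p/\theta+\tilde O(\sqrt p)\le(1+\lambda)p/\theta.$$
Finally, $\mathbb E_i\tilde q=\operatorname{tr}Q_0/m\le\bar\theta$. ∎

## C Proof of Theorem 3.2

If $p<m^{1/4}$, Lemma A.2 gives $\mathbb E\|A^\top A-I\|_F^2\le p(p+1)/m\le2m^{-1/2}$. Hence
$$\Pr\big(\|A^\top A-I\|>1/\log m\big)\le m^{-1/3},\tag{C.1}$$
which is more than we need. Assume from now on that $p\ge m^{1/4}$.

Split off the last block by writing
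$$A^\top A=\frac{k-1}kA'^\top A'+\frac1kA''^\top A'',\qquad A'=S'U,\quad A''=S''U.$$
Here $S'$ is a SparseStack with sparsity $k-1\ge2$, and $S''$ is an independent CountSketch with $b$ rows. The first $k-1$ blocks will leave only a small bad subspace, and the last block will embed that subspace.

The matrix $S'$ satisfies (H) with $\lambda=\log^{-4}m$, because
$$\frac{k-1}{k-2}\cdot\frac p{(k-1)b}\le\frac{k\rho_0}{k-2}<1.$$
In Steps 1 and 2, the notation of Appendices A and B refers to $S'$.

**Step 1: the bad subspace.** Let $\mathcal K$ be the span of the eigenvectors of $A'^\top A'$ with eigenvalue below $\lambda$. Its orthogonal projection satisfies $P_{\mathcal K}\preceq2\lambda G$. By Proposition B.1, $d=\dim\mathcal K=O(\lambda p)$ with probability $1-O(m^{-8})$.

Let $V\in\mathbb R^{n\times d}$ be an orthonormal basis of $U\mathcal K$, with rows $v_i^\top$. Then
$$\|v_i\|^2=u_i^\top P_{\mathcal K}u_i\le2\lambda\mu_2.$$

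**Step 2: few coordinates are heavy.** Call $i$ *heavy* if $\mu_2>2kR_*$, and let $\mathcal H$ be the set of heavy indices. Every other index has $\|v_i\|^2=O(\log^{-3}m)$.

Since $\mu_2\le1/q$, a heavy index has $q<1/(2kR_*)$. Then either $|\nu|>1/(2kR_*)$, or $\tilde q<1/(kR_*)$. In the second case all $k-1\ge2$ of the variables $Y_j$ are below $1/R_*$. By (A.7), (B.1) and the conditional independence of the $Y_j$,
$$\Pr(i\in\mathcal H)=\tilde O(m^{-6/7}).$$
By (A.5), only indices with $\ell_i\ge\lambda$ can be heavy, and there are at most $p/\lambda$ of these. So $\mathbb E|\mathcal H|=\tilde O(m^{1/7})$. The probability that $S''$ sends two heavy indices to the same row is therefore at most
$$\mathbb E\min(1,|\mathcal H|^2/b)\le\mathbb E|\mathcal H|/\sqrt b=\tilde O(m^{-5/14}).$$

**Step 3: the last block embeds $U\mathcal K$.** Condition on $S'$ and on the heavy columns of $S''$. Assume that $d=O(\lambda p)$ and that no two heavy indices share a row. Order the indices with the heavy ones first, and set
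$$C_j=\sum_{i\le j}s_i''v_i^\top,\qquad E_j=C_j^\top C_j-\sum_{i\le j}v_iv_i^\top.$$
Then $E_{|\mathcal H|}=0$. From that index on, $E_j$ is a martingale with increments
$$Z_j=C_{j-1}^\top s_j''v_j^\top+v_js_j''^\top C_{j-1}.$$
Stop it the first time $\|E_j\|>\frac12$. Before that time $\|C_{j-1}\|^2\le\frac32$, so $\|Z_j\|=O(\log^{-3/2}m)$. The inequality $(W+W^\top)^2\preceq2WW^\top+2W^\top W$ gives
$$\sum_j\mathbb E[Z_j^2\mid\text{past}]\preceq\frac2b\sum_j\Big(\|v_j\|^2C_{j-1}^\top C_{j-1}+\|C_{j-1}\|_F^2\,v_jv_j^\top\Big)\preceq\frac{6d}bI,$$
where the sums run up to the stopping time. Since $d/b=O(\log^{-4}m)$, Lemma A.1(3) shows that the martingale is stopped with probability at most $2m\exp(-\Omega(\log^{3/2}m))$. If it is not stopped, then
$$\|A''y\|^2\ge\tfrac12\|y\|^2\quad\text{for all }y\in\mathcal K.$$

**Step 4: conclusion.** Write a unit vector as $x=y+x_\perp$, with $y\in\mathcal K$ and $x_\perp\perp\mathcal K$. Then
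$$\|x_\perp\|^2\le\|A'x\|^2/\lambda,\qquad\|y\|^2\le2\|A''y\|^2\le4\|A''x\|^2+4\|A''\|^2\|x_\perp\|^2.$$
Both $\|A'x\|^2$ and $\|A''x\|^2$ are at most $k\|Ax\|^2$. On the event in (A.1), $\|A''\|^2=O(\log^2m)$. Adding the two estimates gives $1\le O(\log^6m)\|Ax\|^2$. The total failure probability is $\tilde O(m^{-5/14})\le m^{-1/3}$. ∎

## D Proof of Theorem 3.1

Whenever $A$ has rank $p$, we have $(\tilde P-P)y=U(A^\top A)^{-1}A^\top SP_\perp y$. It therefore suffices to fix a unit vector $r$ with $U^\top r=0$, and to bound $\mathbb E_\zeta\|\tilde x\|^2$ and $\|\mathbb E_\zeta\tilde x\|^2$ for
$$\tilde x=(A^\top A)^{-1}A^\top Sr.$$
The event $\zeta$ will not depend on $r$.

### D.1 Small dimension

Suppose $p<m^{1/4}$, and let $\zeta=\{\|A^\top A-I\|\le1/\log m\}$. By (C.1), this event has the required probability. By Lemma A.2, the vector $v=A^\top Sr$ has mean zero and $\mathbb E\|v\|^2\le\rho$. On $\zeta$ we have $\|\tilde x-v\|\le2\|v\|/\log m$. Also $\|\mathbb E[1_\zeta v]\|^2\le\rho\Pr(\zeta^c)$. Hence
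$$\mathbb E_\zeta\|\tilde x\|^2\le(1+o(1))\rho,\qquad\|\mathbb E_\zeta\tilde x\|^2=O(\rho/\log^2m).$$
These bounds imply (3.1)–(3.3).

### D.2 The regularized solution

Now suppose $p\ge m^{1/4}$, and take $\lambda=\log^{-8}m$, so that (H) holds. Define
$$x=GA^\top Sr,\qquad\xi=r-Ux,\qquad z=S\xi,\qquad\phi=S^\top z.$$
The coordinates $\xi_i$ and $\phi_i$ are the scalars of Lemma A.4 for $y=Sr$, $y_0=S_0r$ and $v=0$. The definitions and the normal equations give
$$r^\top\xi=1,\quad U^\top\xi=-x,\quad U^\top\phi=\lambda x,\quad\xi^\top\phi=\|z\|^2,\quad r^\top\phi=\|z\|^2+\lambda\|x\|^2.\tag{D.1}$$
Put
$$Z=\mathbb E\|z\|^2,\qquad\mathcal V=\mathbb E\|x\|^2,\qquad N=\mathbb E\|\xi\|^2=1+\mathcal V.$$
We will derive two inequalities relating $Z$ and $N$.

**Step 1: preliminary bounds.** The vector $x$ minimizes $\|Sr-Ax\|^2+\lambda\|x\|^2$. Comparing with $x=0$, and arguing likewise for $x_0$, we find
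$$\|z\|^2+\lambda\|x\|^2\le\|Sr\|^2,\qquad\|z_0\|^2+\lambda\|x_0\|^2\le\|S_0r\|^2.$$
By Lemma A.2, the right-hand sides have mean at most $1$ and second moment at most $3$. In particular, $Z\le1$ and $N=\tilde O(1)$.

Since $\xi_0^2\le2r_i^2+2\ell_i\|x_0\|^2$, Proposition B.1 and the Cauchy–Schwarz inequality show that irregular indices are negligible:
$$\sum_i\mathbb E\big[1_{i\text{ irregular}}\,(\xi_0^2+\ell_i\|z_0\|^2)\big]=\tilde O(pm^{-4}).\tag{D.2}$$

We also claim that
$$\sum_i\mathbb E\xi_0^2=\tilde O(1),\qquad\sum_i\ell_i\,\mathbb E\|z-z_0\|^2=\tilde O(1),\tag{D.3}$$
$$\sum_i\ell_i\,\mathbb E\big[\eta^2(|\alpha|+|\nu|)\big]=\tilde O(\delta).\tag{D.4}$$

By (A.2), $(1+\alpha)\xi_0=D\xi_i+\sigma\eta$. Restrict to the event $\alpha\ge0$, which has $\Pr_i$-probability at least $\frac12$. This gives
$$\xi_0^2=\tilde O\big(\mathbb E_i\xi_i^2+\ell\|z_0\|^2/m\big),$$
and summing over $i$ proves the first part of (D.3). By (A.2) and (A.5),
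$$\mathbb E_i\|z-z_0\|^2=\tilde O\big(\xi_0^2+\|z_0\|^2/m\big),$$
which proves the second part.

For (D.4), note that $\eta^2\le\sum_j(z_0)_{a_j}^2$. Given the other columns and $a_j$, the mean of $|\alpha|+|\nu|$ is at most $|h_{a_j}|+\tilde O(m^{-1/2})$. Hence
$$\mathbb E_i\big[\eta^2(|\alpha|+|\nu|)\big]\le\frac1b\sum_a(z_0)_a^2\big(|h_a|+\tilde O(m^{-1/2})\big).$$
By (A.3), $(1+\alpha)h=D\,AGu-\sigma g$, and $\mathbb E_ig_a^2\le1/m$. Restricting again to $\alpha\ge0$ gives
$$|h_a|=\tilde O\big(\mathbb E_i|(AGu)_a|+m^{-1/2}\big).$$
The terms containing $m^{-1/2}$ contribute $\tilde O(pm^{-3/2})=\tilde O(\delta)$ to (D.4). For the remaining term, use $(z_0)_a^2\le2z_a^2+2(z-z_0)_a^2$ together with
$$|(AGu_i)_a|\le\lambda^{-1/2},\qquad\sum_i\ell_i|(AGu_i)_a|\le\sqrt p\,\|GA^\top e_a\|\le\sqrt{p/\lambda}.$$
By (D.3), that term contributes $\tilde O((\sqrt p\,Z+1)/m)=\tilde O(\delta)$. This proves (D.4).

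**Step 2: moments of $w$.** Put
$$\Delta=\bar\theta-\theta,\qquad c=2\theta-\bar\theta=1-\frac{k+1}{k-1}\rho-O(\lambda\rho).$$
Since $\rho_0<1-2/k<(k-1)/(k+1)$, the number $c$ is bounded below by a positive constant. Also $c\le\theta\le\bar\theta$.

For a regular index, Jensen's inequality and Lemma A.3 give
$$\frac1{1+\sigma\bar\theta}\le\mathbb E_iw\le\frac1{1+\sigma\theta},\qquad\mathbb E_iw^2\le\frac1{(1+\sigma\theta)^2}.\tag{D.5}$$
Now use the identity $\sigma\tilde qw=1-w$ and the inequality $(1+\sigma\bar\theta)(1+\sigma c)\le(1+\sigma\theta)^2$. They give
$$0\le\mathbb E_i[(\tilde q-\theta)w]\le\Delta\,\mathbb E_iw,\qquad\mathbb E_i[(\tilde q-c)w^2]\ge0.\tag{D.6}$$
These hold for $\sigma>0$, and extend to $\sigma=0$ by continuity in $\sigma$.

**Step 3: the first-moment inequality.** Let $\psi=\phi-\theta\xi$. By (A.2) and Lemma A.5(2)–(3),
$$\mathbb E_i\psi_i=\xi_0\,\mathbb E_i[(\tilde q-\theta)w]+e_i,\qquad\mathbb E_i\xi_i=\xi_0\,\mathbb E_iw+e_i',$$
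where $e_i$ and $e_i'$ are $\tilde O(\delta|\xi_0|+\sqrt{\ell_i}\|z_0\|/m)$. By (D.3), $\sum_i\mathbb E(e_i^2+e_i'^2)=\tilde O(\delta^2)$.

For a regular index, (D.6) gives $|\mathbb E_i\psi_i|\le\Delta|\mathbb E_i\xi_i|+|e_i|+\Delta|e_i'|$. Irregular indices are covered by (D.2). Jensen's and Minkowski's inequalities then yield
$$\|\mathbb E\psi\|\le\Delta\sqrt N+\tilde O(\delta).$$
By (D.1), $Z\le\theta+r^\top\mathbb E\psi$ and $(\theta+\lambda)\mathbb Ex=U^\top\mathbb E\psi$. Therefore
$$Z\le\theta+\Delta\sqrt N+\tilde O(\delta),\qquad\theta\|\mathbb Ex\|\le\Delta\sqrt N+\tilde O(\delta).\tag{D.7}$$

**Step 4: the second-moment inequality.** By (D.1), $Z-cN=\sum_i\mathbb E[\xi_i\phi_i-c\xi_i^2]$. By (A.2),
$$\xi_i\phi_i-c\xi_i^2=(\mu_1\mu_3-c\mu_1^2)\xi_0^2+(\mu_1^2-\mu_2\mu_3+2c\mu_1\mu_2)\xi_0\eta-(\mu_1\mu_2+c\mu_2^2)\eta^2.$$
We take expectations and sum over $i$, treating the three terms in turn.

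- The first term contributes at least $-\tilde O(\delta)$, by Lemma A.5(2), (D.6), (D.2) and (D.3).
- The second contributes $\tilde O\big(m^{-1}\sum_i\sqrt{\ell_i}\,\mathbb E[|\xi_0|\|z_0\|]\big)=\tilde O(\delta)$, by Lemma A.5(3) and (D.3).
- In the third, Lemma A.5(1) and (D.4) let us replace the coefficient by $\sigma(1+c\sigma)w^2$, at a total cost of $\tilde O(\delta)$.

Thus
$$cN\le Z+\sum_i\mathbb E\big[\sigma(1+c\sigma)w^2\eta^2\big]+\tilde O(\delta).\tag{D.8}$$

Since $w$ does not depend on the signs,
$$\mathbb E_i[w^2\eta^2]=\frac1k\sum_j\mathbb E_i\big[(z_0)_{a_j}^2w^2\big].$$
Let $\bar Y_j$ be the average of the $k-1\ge2$ variables $Y_l$ with $l\ne j$. It is independent of $a_j$, and $w\le\kappa/(1+\sigma\bar Y_j)$. For a regular index, Lemma A.3 with exponent $2$ and (D.5) now give
$$\sigma(1+c\sigma)\,\mathbb E_i[w^2\eta^2]\le\kappa^2\frac{\|z_0\|^2}m\cdot\frac\sigma{1+\sigma\theta}\le\frac{\kappa^2\bar\theta}\theta\cdot\frac{\|z_0\|^2}m\,\mathbb E_i[\sigma w].$$

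Sum this over $i$, using (D.2) for the irregular indices. By Lemma A.5(2), we may replace $\sigma w$ by $\mu_2=u_i^\top Gu_i$. By (D.3) and the Cauchy–Schwarz inequality, we may then replace $\|z_0\|^2$ by $\|z\|^2$. Each replacement costs $\tilde O(\delta)$. So the sum in (D.8) is at most
$$\frac{\kappa^2\bar\theta}{\theta m}\,\mathbb E\big[\|z\|^2\operatorname{tr}G\big]+\tilde O(\delta).$$
The bound on $\operatorname{tr}G$ in Proposition B.1 fails with probability $O(m^{-8})$, and always $\operatorname{tr}G\le p/\lambda$. Since $\mathbb E\|z\|^4\le3$, we conclude that
$$cN\le\Big(1+\frac{\kappa^2\rho\,\bar\theta}{\theta^2}\Big)Z+O(\lambda\rho).\tag{D.9}$$

**Step 5: solving the inequalities.** Since $Z\le1$, (D.9) shows that $N=O(1)$. In (D.7) and (D.9) we may therefore replace $\theta,\bar\theta,\Delta,c$ by their values at $\lambda=0$, at a cost of $O(\lambda\rho)$. With $\tau=1-\rho$, these values are
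$$\theta=\frac{k\tau-1}{k-1},\qquad\bar\theta=\tau,\qquad\Delta=\frac\rho{k-1},\qquad c=\tau-2\Delta.$$
The factor in (D.9) becomes
$$K=1+\frac{\rho\,\Gamma}\tau,\qquad\text{where }\Gamma=\Big(\frac{k\tau}{k\tau-1}\Big)^2.$$
Since $\sqrt N\le1+\mathcal V/2$, (D.7) gives $Z\le\tau+\Delta\mathcal V/2+O(\lambda\rho)$. Substituting in (D.9), we obtain
$$\Big(c-\frac{K\Delta}2\Big)\mathcal V\le\rho\Big(\Gamma+\frac2{k-1}+O(\lambda)\Big).\tag{D.10}$$
We know that $\mathcal V=O(1)$, that $K\Delta=O(\rho)$, and that $c$ is bounded below. Hence $\mathcal V=O(\rho)$.

Now suppose $t:=1/(k\tau^2)\le\frac12$. We have
$$\Gamma=(1-\tau t)^{-2},\qquad\frac1{k-1}=\kappa\tau^2t,\qquad\kappa\le\frac32,\qquad\tau t\le\min\Big(\frac\tau2,\frac1{\sqrt6}\Big).$$
It follows that $\rho\Gamma\le1$, and by convexity that $\Gamma\le1+4.6\tau t$. Therefore
$$\Gamma+\frac2{k-1}\le1+(4.6\tau+3\tau^2)t,\qquad c-\frac{K\Delta}2\ge\tau(1-Bt),$$
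where $B=\frac34(1-\tau)(1+5\tau)\le1.35$. For every real $\tau$,
$$4.6\tau+3\tau^2+8B=6+28.6\tau-27\tau^2\le14.$$
As $t\le\frac12$, this gives $1+(4.6\tau+3\tau^2)t\le(1+14t)(1-Bt)$. So (D.10) yields
$$\mathcal V\le\big(1+14t+O(\lambda)\big)\frac p{m-p}.\tag{D.11}$$
In particular $N\le9/\tau$. Also $\Delta/\theta=\rho\tau t\sqrt\Gamma\le1.7\rho\tau t$. So (D.7) gives
$$\|\mathbb Ex\|\le5.1\,\rho t+O(\lambda\rho).\tag{D.12}$$

### D.3 Removing the regularization

Let $\zeta=\{\sigma_{\min}^2(A)\ge\log^{-7}m\}$. By Theorem 3.2, $\Pr(\zeta)\ge1-m^{-1/3}$. On $\zeta$,
$$\tilde x=x+\lambda(A^\top A)^{-1}x,\qquad\text{so}\qquad\|\tilde x-x\|\le\|x\|/\log m.$$
Hence $\mathbb E_\zeta\|\tilde x\|^2\le(1+o(1))\mathcal V$. Since $\mathcal V=O(\rho)$, this proves (3.1). Since $\epsilon_k=15t$ and $t\ge1/k$, (D.11) proves (3.2) for large $m$.

Finally,
$$\|\mathbb E[1_\zeta\tilde x]\|\le\|\mathbb Ex\|+\sqrt{\mathcal V\Pr(\zeta^c)}+\sqrt{\mathcal V}/\log m.$$
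By (D.12), $\|\mathbb E_\zeta\tilde x\|\le6\rho t+O(\sqrt\rho/\log m)$. Squaring proves (3.3). ∎

## E Remaining proofs

**Proof of Proposition 3.3.** Here $A=SX$ has columns $s_1,\dots,s_p$.

For part 1, note that up to sign each column is uniform on a set of size $(2b)^k/2$. So the columns are distinct up to sign with probability at most $\exp(-p(p-1)/(2b)^k)$. Take $y=X\beta$ with $\beta_i=i$. If two columns agree up to sign, then $\ker A$ contains a vector $e_i\pm e_l$, which is not orthogonal to $\beta$. Hence $A^\dagger A\beta\ne\beta$, that is, $\tilde Py\ne Py$.

For part 2, we have $\|(\tilde P-P)y\|=\|A^\dagger s_{p+1}\|$, and $s_{p+1}$ is independent of $A$. So
$$\mathbb E_\zeta\|(\tilde P-P)y\|^2=\frac1m\mathbb E_\zeta\operatorname{tr}(A^\top A)^{-1}=\frac1m\sum_{i=1}^p\mathbb E_\zeta[d_i^{-2}],$$
where $d_i$ is the distance from $s_i$ to the span of the other columns of $A$. On $\zeta$ that span has dimension $p-1$, so $\mathbb E[1_\zeta d_i^2]\le(m-p+1)/m$. Jensen's inequality gives $\mathbb E_\zeta[d_i^{-2}]\ge\Pr(\zeta)\,m/(m-p+1)$. ∎

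**Proof of Corollary 4.3.** Apply Theorem 3.1 to the matrix $V$ of the top $p$ right singular vectors of $X$. The columns of $X\tilde P^\top=Y((SV)^\dagger)^\top V^\top$ lie in the column space of $Y$. Therefore
$$\|X-YY^\dagger X\|_F^2\le\|(I-\tilde P)X^\top\|_F^2=\|P_\perp X^\top\|_F^2+\|(\tilde P-P)X^\top\|_F^2.$$
Apply (3.2) to each column of $X^\top$, and note that $\|P_\perp X^\top\|_F=\|X-X_p\|_F$. ∎

**Proof of Corollary 4.4.** Let $P_C$ and $P_R$ be the orthogonal projections associated with $C$ and $R^\top$. Let $P_C+E_C$ and $P_R+E_R$ be the corresponding oblique projections. Let $\zeta$ be the intersection of the two events from Theorem 3.1, and write $\epsilon_C=\epsilon(p_C,m_C)$ and $\epsilon_R=\epsilon(p_R,m_R)$. By the Pythagorean theorem,
$$\|X-C\tilde MR\|_F^2-\|X-P_CXP_R\|_F^2=\|E_CXP_R+P_CXE_R^\top+E_CXE_R^\top\|_F^2.$$
The two sketches remain independent given $\zeta$. So, by (3.2), the three terms on the right have conditional mean squares at most
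$$\epsilon_C\|P_C^\perp XP_R\|_F^2,\qquad\epsilon_R\|P_CXP_R^\perp\|_F^2,\qquad\epsilon_C\epsilon_R\|P_C^\perp XP_R^\perp\|_F^2.$$
The three squared norms here add up to $\|X-P_CXP_R\|_F^2$. By the Minkowski and Cauchy–Schwarz inequalities, the conditional expected excess is at most
$$(\epsilon_C+\epsilon_R+\epsilon_C\epsilon_R)\|X-P_CXP_R\|_F^2.$$
Since $P_CXP_R=CM_{\rm CUR}R$, the claim follows. ∎
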